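\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\cQ{{\mathcal Q}}
\def\eps{\epsilon}

\begin{document}


\title[Exceptional sets of projections]{Exceptional sets of projections, sums of dilates, and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lower the dimensional threshold in D.~Oberlin's generalization of a projection theorem of Peres and Schlag, and we show by examples that the new threshold is close to best possible. A single-scale version is sharp for all values of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

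Fix integers $1\le \ell<n$ and put $m=n-\ell$. Up to an isomorphism of its range, almost every projection of $\R^n$ of rank $\ell$ is one of the maps
\[
P_x:p=(y,t)\in\R^\ell\times\R^m\mapsto y+xt\in\R^\ell ,
\]
where $x$ is an $\ell\times m$ matrix. Let $T_x$ be the transpose of $x$, so that $\langle \xi,P_xp\rangle=\langle(\xi,T_x\xi),p\rangle$. Extending results of Falconer \cite{F} and of Peres and Schlag \cite{PS}, Oberlin proved the following (Theorem 1.2 in \cite{O}):

\begin{theorem}\label{oberlin}
Let $0<\beta\le m$, and let $\lambda$ be a compactly supported probability measure on the $\ell\times m$ matrices such that
\begin{equation}\label{hyp}
\lambda\big(\{x:|T_x\xi-\zeta|\le r\}\big)\le c\,r^\beta\qquad(|\xi|=1,\ \zeta\in\R^m)
\end{equation}
for all $r>0$. Let $E\subset\R^n$ be a Borel set of Hausdorff dimension at least $\alpha$. If $\alpha>\sigma+m-\beta$, then $P_x(E)$ has Sobolev dimension at least $\sigma$ for $\lambda$-almost all $x$.
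\end{theorem}

\noindent We consider $0<\sigma<\ell$, where the conclusion means that $P_x(E)$ carries a measure of finite $\sigma$-energy. Throughout, we write
\[
m-\beta=j+\gamma,\qquad j\in\Z,\quad 0\le\gamma<1,
\]
so that the hypothesis on $\alpha$ reads $\alpha>\sigma+j+\gamma$. The term $j$ is necessary, since \eqref{hyp} allows the kernels of the $P_x$ to share a $j$-plane. In particular, Theorem \ref{oberlin} is sharp when $\beta$ is an integer. We show that the term $\gamma$ can be reduced, and that its correct size is about $\gamma\sigma/\ell$. For $\ell=1$ the exact threshold is known from work of Ren and Wang \cite{RW} and of Cholak et al.\ \cite{C}, so our interest is in $\ell\ge2$.

Our first result keeps the assumptions on $\lambda$ and $E$ and the conclusion of Theorem \ref{oberlin}, to which it reduces when $k=1$.

\begin{theorem}\label{hausdorff}
Let $\lambda$ and $E$ be as in Theorem \ref{oberlin}. Suppose that $k$ is a positive integer, that $0<\sigma<\ell/k$, and that
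\[
\alpha>\sigma+j+\frac{\gamma}{k}.
\]
Then $P_x(E)$ has Sobolev dimension, and so Hausdorff dimension, at least $\sigma$ for $\lambda$-almost all $x$.
\end{theorem}

At a single scale we can replace $k$ by the real number $\ell/\sigma$. This improves on $\sigma+j+\gamma$ for every $\sigma<\ell$ and every noninteger $\beta$. It uses \eqref{hyp} only at large scales, and in that form it is sharp.

\begin{theorem}\label{single}
Suppose that $0<\sigma<\ell$ and
\begin{equation}\label{threshold}
\alpha>\sigma+j+\frac{\gamma\sigma}{\ell}.
\end{equation}
Given $c,\eps_0>0$, the following holds for all small enough $\delta>0$. Let $\lambda$ be a probability measure on $\{|x|\le c\}$ satisfying \eqref{hyp} for $r\ge\delta^{\sigma/\ell}$, and let $\mu$ be a probability measure on $[0,1)^n$ satisfying $\mu(B(p,r))\le c\,r^\alpha$ for $r\ge\delta$. Then
\begin{equation}\label{conclusion}
(\lambda\times\mu)\big(\{(x,p):P_x\mu\big(B(P_xp,\delta)\big)\ge\delta^\sigma\}\big)\le\eps_0 .
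\end{equation}
This is false whenever $\alpha<\sigma+j+\gamma\sigma/\ell$.

Consequently, if $\lambda$ and $E$ are as in Theorem \ref{oberlin} and \eqref{threshold} holds, then $P_x(E)$ has packing dimension at least $\sigma$ for $\lambda$-almost all $x$.
\end{theorem}

Little more can be true even when \eqref{hyp} holds at all scales:

\begin{theorem}\label{examples}
Suppose that $\gamma>0$ and $0<\sigma<\ell$. Let $d$ be an integer with $d=\ell$ or $d>(\ell-1)/\gamma$, and let
\[
\alpha<\sigma+j+\frac{\sigma}{d}-\frac{1-\gamma}{d-\ell+1}.
\]
Then there are $\lambda$ and $E$ as in Theorem \ref{oberlin} such that $P_x(E)$ has Hausdorff dimension less than $\sigma$ for every $x$ in the support of $\lambda$.
\end{theorem}

Let $\alpha_*(\sigma)$ be the infimum of the $\alpha$ which, in the setting of Theorem \ref{oberlin}, force $P_x(E)$ to have Hausdorff dimension at least $\sigma$ almost surely. The least integer $d>(\ell-1)/\gamma$ satisfies $d<\ell/\gamma$ and $(1-\gamma)/(d-\ell+1)<1/d$. Thus Theorems \ref{hausdorff} and \ref{examples} give
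\begin{equation}\label{summary}
\frac{\gamma(\sigma-1)}{\ell}\le\alpha_*(\sigma)-\sigma-j\le\frac{\gamma}{\lfloor\ell/\sigma\rfloor}\qquad(1\le\sigma<\ell).
\end{equation}
The two bounds are within a factor $4$ of each other for all $\sigma\ge2$, and they differ by $\gamma/\ell$ when $\ell/\sigma$ is an integer. For example, if $n=102$, $\ell=100$, and $\beta=3/2$, then Theorem \ref{oberlin} gives $\alpha_*(10)\le10.5$, while \eqref{summary} gives $10.045\le\alpha_*(10)\le10.05$. We have not been able to show that \eqref{threshold} suffices for Hausdorff dimension when $\ell/\sigma$ is not an integer.

We prove four lemmas in \S2 and the three theorems in \S3. Comments on related work and on what remains open are in \S4.

\section{Lemmas}

Logarithms are to base $2$. For a measure $\nu$ put $\cC(\nu,r)=(\nu\times\nu)(\{|p-p'|\le r\})$. Suppose that $\nu$ is supported in a fixed ball of $\R^d$, that $R\ge1$, and that $\varpi$ is a measure on $\{|\xi|\lesssim R\}$ giving mass at most $M$ to each unit ball. Then
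\begin{equation}\label{fourier}
\int|\widehat\nu|^2\,d\varpi\lesssim M R^d\,\cC(\nu,1/R).
\end{equation}
This is the argument of Lemma 2.1 in \cite{O}. Mollifying $\nu$ at a small multiple of the scale $1/R$ gives a function $f$ with $|\widehat\nu|\lesssim|\widehat f|$ on the support of $\varpi$ and with $\|f\|_2^2\lesssim R^d\cC(\nu,1/R)$. One then integrates $|\widehat f|^2\lesssim|\widehat f|^2*|\widehat\psi|$, where $\psi\in C_c^\infty$ is a fixed function equal to $1$ on the support of $f$.

Now let $\lambda$ and $\mu$ be probability measures on $\{|x|\le c\}$ and $[0,1)^n$, and write $\PP=\lambda\times\mu$. Let $Q_s=Q_s(p)$ be the dyadic cube of side $2^{-s}$ containing $p$. A \emph{tube} of generation $s$ is the preimage under $P_x$ of a dyadic cube of side $2^{-s}$ in $\R^\ell$, and $U_s=U_s(x,p)$ is the one containing $p$. Define
\[
I_s=-\log\mu(Q_s),\qquad J_s=-\log\mu(U_s),\qquad F_s=I_s-J_s .
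\]
Both $I_s$ and $J_s$ are nonnegative and nondecreasing, and $F_s$ measures the size of the fibers of $P_x$. Each $Q_a$ meets $O(1)$ tubes of generation $a$. Summing over the sets $Q_a\cap U_s$ therefore gives
\begin{equation}\label{local}
\E\Big[\frac{\mu(U_s)}{\mu(U_a)}\cdot\frac{\mu(Q_a)}{\mu(Q_a\cap U_s)}\Big]\lesssim1\qquad(a\le s).
\end{equation}

The first lemma is a localized form of Theorem \ref{oberlin}.

\begin{lemma}\label{highlow}
Suppose that $0\le a\le u<s$ are integers, that $w>0$, and that \eqref{hyp} holds for $r=2^{a-u}$. Then the probability that both
\begin{equation}\label{event}
J_s-J_u\le\ell(s-u)-w\quad\text{and}\quad F_s-F_a\ge m(s-a)-\beta(u-a)+3w
\end{equation}
is $\lesssim(s-a)2^{-w}$, with a constant depending only on $n$ and $c$.
\end{lemma}

\begin{proof}
Put $b=s-a$ and $\Phi=mb-\beta(u-a)+2w$. By \eqref{local}, outside an event of probability $O(2^{-w})$ the second inequality in \eqref{event} implies $\mu(Q_a\cap U_s)\ge2^\Phi\mu(Q_s)$. Condition on $Q_a$ and rescale it to $[0,1)^n$, obtaining a probability measure $\nu$. The cubes of generations $s$ and $u$ in $\R^\ell$ become ``small'' cubes of side $2^{-b}$ and ``large'' cubes of side $2^{a-u}$.

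For $i\ge0$ let $\nu_i$ be the restriction of $\nu$ to the dyadic cubes of side $2^{-b}$ with measure in $(2^{-i-1},2^{-i}]$. Let $B=B_{x,i}$ be the union of the small cubes $D$ over which the first inequality in \eqref{event} holds and for which $P_x\nu(D)\ge2^{\Phi-i-1}$. We must bound $\sum_i\int P_x\nu_i(B_{x,i})\,d\lambda(x)$. Clearly $|B|\le2^{i+1-\Phi-\ell b}$. The first inequality in \eqref{event} holds over at most $2^{\ell(s-u)-w}$ small cubes in each large one, so $B$ fills at most a fraction $2^{-w}$ of each large cube.

Fix Schwartz functions $\psi,\chi$ on $\R^\ell$ such that $\psi\ge1_{[-1,1]^\ell}$, $\widehat\psi$ is supported in the unit ball, and $\widehat\chi=1$ on that ball. With subscripts denoting $L^1$-normalized dilates, put $f=1_B*\psi_{2^{-b}}$ and $f_0=f*\chi_{2^{a-u}}$. Then $1_B\le f$ and $|f_0|\lesssim2^{-w}$. The function $f-f_0$ has $L^2$ norm $\lesssim|B|^{1/2}$ and Fourier support in $\Gamma=\{2^{u-a}\le|\xi|\le2^b\}$. Hence
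\[
P_x\nu_i(B)\lesssim2^{-w}\|\nu_i\|+|B|^{1/2}\Big(\int_\Gamma|\widehat{\nu_i}(\xi,T_x\xi)|^2\,d\xi\Big)^{1/2}.
\]
By \eqref{hyp}, the image of $1_\Gamma\,d\xi\,d\lambda$ under $(\xi,x)\mapsto(\xi,T_x\xi)$ gives mass $\lesssim2^{-\beta(u-a)}$ to unit balls. Also $\cC(\nu_i,2^{-b})\lesssim2^{-i}\|\nu_i\|$. So \eqref{fourier} and the Cauchy--Schwarz inequality give
\[
\int P_x\nu_i(B_{x,i})\,d\lambda\lesssim2^{-w}\|\nu_i\|+\big(2^{mb-\beta(u-a)-\Phi}\|\nu_i\|\big)^{1/2}\lesssim2^{-w}\|\nu_i\|^{1/2}.
\]
Since $\|\nu_i\|\le\min\{1,2^{nb-i}\}$, the sum over $i$ is $\lesssim b\,2^{-w}$.
\end{proof}

The second lemma says that, for sums of random dilates, the excesses of the dimensions over $j$ add up. Let $\rho$ be uniformly distributed in $[\frac1{2k},\frac1k]^k$, and put $S_\rho(p_1,\dots,p_k)=\sum\rho_ip_i$.

\begin{lemma}\label{sums}
Suppose that $j<\theta<j+1/k$, that $\theta'=j+k(\theta-j)$, and that $s\ge1$. Let $\tau_1,\dots,\tau_k$ be probability measures on $[0,1)^n$ giving mass at most $A2^{-\theta b}$ to each dyadic cube of side $2^{-b}$, $0\le b\le s$. Then
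\[
\E_\rho\,\cC\big(S_\rho(\tau_1\times\dots\times\tau_k),\sqrt n\,2^{-s}\big)\lesssim(sA)^k\,2^{-\theta's}.
\]
\end{lemma}

\begin{proof}
Put $d=j+1$. If $\pi$ is the orthogonal projection onto a random $d$-plane, then $|\pi v|\le r$ with probability $\lesssim(r/|v|)^d$. Since $\theta<d$, the mean of $\cC(\pi\tau_i,2^{-b})$ is $\lesssim A2^{-\theta b}$. So we can fix $\pi$ with $\cC(\pi\tau_i,2^{-b})\lesssim sA2^{-\theta b}$ for all $i$ and all $b\le s$.

Put $f_i=|\widehat{\pi\tau_i}|^2$. In $\R^d$ let $\Gamma_0=\{|\xi|\le1\}$ and $\Gamma_b=\{2^{b-1}<|\xi|\le2^b\}$. Applying \eqref{fourier} to Lebesgue measure, and then to the law of $\rho_i\xi$, gives
\[
\int_{\Gamma_b}f_1(\rho_1\xi)\,d\xi\lesssim sA\,2^{(d-\theta)b},\qquad \E_\rho f_i(\rho_i\xi)\lesssim sA\,2^{(j-\theta)b}\quad(\xi\in\Gamma_b).
\]
Projection does not decrease $\cC$. By Plancherel's theorem, the quantity to be estimated is therefore
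\[
\lesssim2^{-ds}\,\E_\rho\int_{|\xi|\le2^s}\prod_if_i(\rho_i\xi)\,d\xi\lesssim(sA)^k2^{-ds}\sum_{b=0}^s2^{(d-\theta')b}.
\]
As $\theta'<d$, the lemma follows.
\end{proof}

The other two lemmas are needed only for Theorem \ref{single}. They concern Furstenberg's CP-distributions \cite{Fu}. Let $\Omega$ be the space of sequences $\omega=(\omega_1,\omega_2,\dots)$ in $\{0,1\}^n$, and put $X=\sum2^{-i}\omega_i$. Write $\omega^L$ for the word $\omega_1\dots\omega_L$, $X_L$ for the corresponding partial sum, and $[w]$ for the cylinder of a word $w$. For a probability measure $\nu$ on $\Omega$, let $\nu^w$ be the conditional law, given $[w]$, of the letters following $w$.

Let $\cQ$ be a distribution on the compact space of such $\nu$, and give $(\nu,\omega)$ the law $d\nu(\omega)\,d\cQ(\nu)$. We call $\cQ$ \emph{stationary} if $\nu^{\omega_1}$ has law $\cQ$. The map $S(\nu,\omega)=(\nu^{\omega_1},(\omega_2,\omega_3,\dots))$ then preserves measure, and $\cQ$ is \emph{ergodic} if $S$ is. By the ergodic decomposition for Markov chains, every stationary $\cQ$ is an integral of ergodic ones (see \cite{Fu}, \cite{HS}).

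Fix an ergodic $\cQ$. All entropies, mutual informations $\cI$, and conditional laws below are also conditioned on $\nu$. Let $[Y]_s$ be the dyadic cube of side $2^{-s}$ containing a random vector $Y$, and let $H_s(Y)$ be its entropy. For a subspace $K\subset\R^n$ let $Y_K$ be the orthogonal projection of $X$ onto $K^\perp$, and put
\[
g(K)=H(\omega_1\mid Y_K),\qquad h(K)=H(\omega_1)-g(K).
\]
The chain rule and stationarity give $H(\omega^L\mid Y_K)=Lg(K)$ and $\cI(\omega^L;Y_K)=Lh(K)$. Since $X$ is at most $2^n$-to-one, $g(\{0\})=0$. Stationarity also gives $H([Y_K]_s\mid\omega^L)=H_{s-L}(Y_K)+O(1)$ for $s\ge L$. Hence
\begin{equation}\label{increment}
H_s(Y_K)-H_{s-L}(Y_K)=\cI(\omega^L;[Y_K]_s)+O(1)\le Lh(K)+O(1).
\end{equation}
The mutual information here tends to $Lh(K)$ as $s\to\infty$, so $H_s(Y_K)/s\to h(K)$. The usual entropy inequalities now show that
\begin{gather}
0\le g(K')-g(K)\le\dim K'-\dim K\quad\text{if }K\subset K',\label{lipschitz}\\
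g(K\cap K')+g(K+K')\ge g(K)+g(K')\quad\text{for all }K,K'.\label{supermodular}
\end{gather}

Call $K$ \emph{rigid} if $g(K')<g(K)$ for every proper subspace $K'$ of $K$, and $g(K+\R e)<g(K)+1$ for every $e\notin K$. The next lemma is an analogue of a planar theorem of Wu \cite{Wu}. We include it as a tool and claim no novelty for it.

\begin{lemma}\label{rigid}
There are only countably many rigid subspaces.
\end{lemma}

\begin{proof}
Suppose not. Since the Grassmannians and $L^1$ are separable, there are a rigid $K$ and subspaces $K_i\ne K$ such that $K_i\to K$ and
\begin{equation}\label{converge}
\nu([w]\mid Y_{K_i})\to\nu([w]\mid Y_K)\quad\text{in $L^1$, for every word $w$.}
\end{equation}
Within this proof write $X=(y,t)\in K^\perp\times K$. Then $K_i$ is the kernel of $Y_i=y+r_iD_it$, where $\|D_i\|=1$ and $0<r_i\to0$. Passing to a subsequence, we may assume that $D_i\to D$ and that \eqref{converge} holds in $L^1(\nu)$ for almost every $\nu$.

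\emph{Step 1.} Let $V=V(\nu,\omega)\subset K$ be the direction of the affine hull of the conditional law of $X$ given $y$. Then $V\circ S$ is the corresponding subspace for the law given $y$ and $\omega_1$, so $V\circ S\subset V$ almost surely. As $S$ preserves measure, the dimensions agree. Thus $V$ is invariant, and hence constant. Now $Y_V$ is a function of $(\nu,y)$, so $g(V)=g(K)$, and rigidity gives $V=K$.

\emph{Step 2.} Fix a typical $\nu$. Let $t',t_1,t_1',t_2,\dots$ be further copies of $t$, obtained from copies of $\omega$ which are conditionally independent given $y$. Put $W_q=\sum_{a\le q}(t_a-t_a')$. We claim that for each $q$, and any functions $G_i$ with $|G_i|\le1$ and Lipschitz constants $O(1/r_i)$,
\begin{equation}\label{invariance}
\E\,G_i(y+r_iD_iW_q)-\E\,G_i(y)\to0 .
\end{equation}
It suffices to compare $q$ with $q+1$. If $\Psi_i(z,v,W)=G_i(z+r_iD_i(W-v))$, the two expectations to be compared are $\E\Psi_i(Y_i,t,W_q)$ and $\E\Psi_i(Y_i,t',W_q)$.

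The $\Psi_i$ are uniformly Lipschitz in $(v,W)$. So, at a cost $O_q(2^{-L})$, we may compute these two arguments from the first $L$ letters of each sequence. The difference then becomes a sum of boundedly many terms
\[
\E\big[\big(1_{[w]}-\nu([w]\mid y)\big)\,\varphi(y)\,\Psi(Y_i)\big],\qquad|\Psi|\le1,
\]
where $\varphi(y)$ is the conditional probability of a given value of the truncated $W_q$. Approximate $\varphi$ in $L^1$ by a bounded uniformly continuous function. Since $Y_i\to y$ uniformly, we may then replace $\varphi(y)$ by $\varphi(Y_i)$, and after that $1_{[w]}$ by $\nu([w]\mid Y_i)$. By \eqref{converge} the terms tend to $0$, uniformly in $\Psi$. This proves \eqref{invariance}. It remains true with $D$ in place of $D_i$.

\emph{Step 3.} Fix a unit vector $e\in DK$, an integer $L$, and $\eta>0$. By Step 1 and the central limit theorem, the law of $q^{-1/2}DW_q$ given $(\nu,y)$ tends to a Gaussian having a density on $DK$. Choose $b>0$ so small that translations by $ve$, $|v|\le2^Lb$, change this Gaussian by at most $\eta$ in total variation, on average over $(\nu,y)$. Then choose $q$ so large that, again on average, the law of $q^{-1/2}DW_q$ is within $\eta$ of the Gaussian when tested on $(2/b)$-Lipschitz functions bounded by $1$.

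Define $s=s_i$ by $2^{-s}\le b\sqrt q\,r_i<2^{1-s}$, and let $Z$ be independent and uniform in $[0,2^{L-s}]$. Applying \eqref{invariance} to $G$ and to $\E_ZG(\cdot+Ze)$, and taking $\eta$ to be a small multiple of $1/L$, we find for large $i$ that
\[
\int\sup_G\big|\E\,G(y+Ze)-\E\,G(y)\big|\,d\cQ(\nu)\le1/L .
\]
The supremum is over $2^s$-Lipschitz functions with $|G|\le1$.

After mollification at scale $2^{-s}$, the laws of $y$ and $y+Ze$ are therefore at average total variation distance $O(1/L)$. So their conditional entropies $H([\cdot]_s\mid[\cdot]_{s-L})$, which involve at most $2^{nL}$ alternatives, differ by $O(1)$. Mollification changes $H_s$ and $H_{s-L}$ by $O(1)$, and adding $Ze$ changes $H_{s-L}$ by $O(1)$. Thus
\begin{align*}
H_s(y)+O(1)\ge H_s(y+Ze)&=\cI(\omega^{s-L};[y+Ze]_s)+H([y+Ze]_s\mid\omega^{s-L})\\
&\ge H_{s-L}(y)+H_L(Y_{K+\R e})+L-O(1).
\end{align*}
In the last line, $H_L(Y_{K+\R e})$ comes from the component orthogonal to $e$, and $L$ comes from $Z$. Compare this with \eqref{increment} and let $L\to\infty$. We get $h(K)\ge h(K+\R e)+1$, which contradicts rigidity.
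\end{proof}

For $|x|\le c$ put
\[
M_L=\nu\big(\{\omega':|P_x(X_L(\omega')-X_L(\omega))|\le3(1+c)\sqrt n\,2^{-L}\}\big).
\]
This dominates the measure of the preimage of any cube of side $2^{-L}$ containing $P_xX(\omega)$. Given $\eps>0$, let
\[
\cB_L=\big\{(x,\nu,\omega):M_L\ge2^{(j+\eps)L}\nu([\omega^L])\ \text{ and }\ M_L\ge2^{-(\ell-\eps)L}\big\}.
\]

\begin{lemma}\label{dichotomy}
Suppose that $\lambda$ satisfies \eqref{hyp} for all $r$ and that $\cQ$ is stationary. Then the measure of $\cB_L$ with respect to $d\lambda\,d\nu\,d\cQ$ tends to $0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By dominated convergence we may assume that $\cQ$ is ergodic. We first show that for $\lambda$-almost all $x$, the subspace $K=\ker P_x$ satisfies $g(K)\le j$ or $h(K)=\ell$.

Suppose neither holds. Take $K^+\supset K$ maximal with $g(K^+)-g(K)=\dim K^+-m$. Since $g(\R^n)-g(K)=h(K)$, we have $K^+\ne\R^n$. Take $K^0\subset K^+$ minimal with $g(K^0)=g(K^+)$. For $e\in K^+$ we have $g(K^0+\R e)=g(K^0)$. For $e\notin K^+$, \eqref{supermodular} gives
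\[
g(K^0+\R e)-g(K^0)\le g(K^++\R e)-g(K^+)<1 .
\]
So $K^0$ is rigid. By \eqref{lipschitz}, $\dim K^0\ge g(K^+)>j+\dim K^+-m$. Hence $(K^+)^\perp$ is a nonzero subspace of $K^\perp$ with codimension at most $m-j-1$ in $(K^0)^\perp$.

For each rigid $K^0$ fix a subspace $V\subset(K^0)^\perp$ of dimension $\min\{m-j,\,n-\dim K^0\}$. We have shown that $K^\perp=\{(\xi,T_x\xi)\}$ meets the unit sphere of one of these countably many $V$. Each such sphere is covered by $O(r^{-(m-j-1)})$ balls of radius $r$. By \eqref{hyp}, $K^\perp$ meets a given one of these balls with probability $\lesssim r^\beta$. Since $\beta>m-j-1$, the $x$ in question form a null set.

Now fix $x$. By the ergodic theorem, almost surely
\[
-\tfrac1L\log\nu([\omega^L])\to g(K)+h(K),\qquad-\tfrac1L\log\nu([\omega^L]\mid Y_K)\to g(K).
\]
Put $\Delta=\log\nu([\omega^L]\mid Y_K)-\log\nu([\omega^L]\mid[Y_K]_L)$. Then $\E2^{-\Delta}\le1$ and $\E\Delta=Lh(K)-H_L(Y_K)+O(1)=o(L)$, so $\E|\Delta|=o(L)$. Let $M_L'$ be the mass which the law of $Y_K$ gives to the cube $[Y_K(\omega)]_L$. Then $\E(M_L/M_L')\lesssim1$ and $M_L'\,\nu([\omega^L]\mid[Y_K]_L)\le\nu([\omega^L])$. So, with probability tending to $1$,
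\[
M_L<2^{(g(K)+\eps/2)L}\nu([\omega^L])<2^{-(h(K)-\eps)L}.
\]
If $g(K)\le j$ or $h(K)=\ell$, this excludes $\cB_L$.
\end{proof}

\section{Proofs of the theorems}

\noindent{\it Proof of Theorem \ref{hausdorff}:}
The idea is that a sum of $k$ random dilates of $E$ has fibers whose excess dimension is $k$ times as large, while its projections still have dimension at most $k\sigma<\ell$.

The inequalities assumed are strict. So it suffices to treat Hausdorff dimension, and after a homothety we may assume that a compact subset of $E\cap[0,1)^n$ carries a probability measure $\mu$ with $\mu(B(p,r))\lesssim r^\alpha$. We will show that
\begin{equation}\label{goal}
\PP(J_N\le\sigma N)\le N^{-2}
\end{equation}
for large $N$. Then $\liminf J_N/N\ge\sigma$ almost surely, and so $P_x\mu$ has dimension at least $\sigma$ for almost all $x$. Suppose that \eqref{goal} fails for some large $N$. Fix $\theta$ with
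\[
j+\gamma/k<\theta<\min\{\alpha-\sigma,\ j+1/k\},
\]
and note that $\theta'=j+k(\theta-j)>m-\beta$.

\emph{Step 1: nonconcentrated fibers.} When $J_N\le\sigma N$, let $a(x,p)$ be the largest $a\in[0,N]$ with $\mu(Q_a\cap U_N)\ge2^{-\theta a-\sigma N}$. There are an integer $a$ and a dyadic cube $Q$ of side $2^{-a}$ such that
\[
G=\{(x,p):p\in Q,\ J_N\le\sigma N,\ a(x,p)=a\}
\]
has probability at least $N^{-2}(N+1)^{-1}\mu(Q)$. Let $G_x$ denote the sections of $G$. Delete the pairs with $\mu(G_x\cap U_N)<N^{-4}\mu(Q\cap U_N)$. What remains, still called $G$, has probability at least $N^{-4}\mu(Q)$.

Put $L=N-a$. The number of tubes of generation $N$ meeting $G_x$ is at most
\[
\mu(Q)2^{\theta a+\sigma N}\lesssim2^{\sigma N-(\alpha-\theta)a}\le2^{\sigma L}.
\]
This number is sometimes positive and $\alpha-\theta>\sigma$, so $L\gtrsim N$.

Rescale $Q$ to $[0,1)^n$. Let $\nu$ be the resulting probability measure and $\nu_x$ its restriction to the image of $G_x$. Then $\int\|\nu_x\|\,d\lambda\ge N^{-4}$. Splitting into tubes writes $\nu_x$ as a weighted sum of $O(2^{\sigma L})$ probability measures $\tau$, each projecting into a cube of side $2^{-L}$. By the maximality of $a(x,p)$ and the deletion, each $\tau$ gives mass at most $N^42^{-\theta b}$ to dyadic cubes of side $2^{-b}$, $0\le b\le L$.

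\emph{Step 2: sums of dilates.} Let $\nu^\rho=S_\rho(\nu\times\dots\times\nu)$. This is a probability measure on $[0,1)^n$ which does not depend on $x$. From now on $J_s$ and $F_s$ refer to $\nu^\rho$.

Define a measure on tuples $(x,\rho,\tau_1,\dots,\tau_k,p)$ as follows. Choose $x$ and $\rho$ independently, give each $\tau_i$ its weight in $\nu_x$, and choose $p$ according to $\tau^\rho=S_\rho(\tau_1\times\dots\times\tau_k)$. The total mass $\int\|\nu_x\|^kd\lambda$ lies between $N^{-4k}$ and $1$. For each $\rho$, the marginal in $(x,p)$ is at most $\lambda\times\nu^\rho$. With $B=N^{4k+2}$, we discard in turn the tuples for which, for some $1\le s\le L$,
\begin{enumerate}
\item[(a)] $\tau^\rho(Q_s)>BN^{5k}2^{-\theta's}$;
\item[(b)] $\nu^\rho(Q_s\cap U_s)<B^{-1}\nu^\rho(Q_s)$;
\item[(c)] $2^{F_s}<B^{-3}N^{-5k}2^{\theta's}$;
\item[(d)] $2^{J_L}>B2^{k\sigma L}$.
\end{enumerate}
For each $s$, each of these removes mass $O(1/B)$. For (a) this follows from Lemma \ref{sums} and Markov's inequality. For (b) it holds because a cube meets $O(1)$ tubes of its own generation. For (c), note that a tube meets at most $B^{-2}N^{-5k}2^{\theta's}$ cubes for which (c) holds and (b) fails, that $\tau^\rho$ lives on $O(1)$ tubes, and that (a) fails. For (d), note that for fixed $(x,\rho)$ the measures $\tau^\rho$ together live on $O(2^{k\sigma L})$ tubes of generation $L$.

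Hence there is a $\rho$ such that, with $(\lambda\times\nu^\rho)$-probability at least $N^{-4k}/2$,
\begin{equation}\label{both}
J_L\le k\sigma L+O(\log N)\quad\text{and}\quad F_s\ge\theta's-O(\log N)\quad(1\le s\le L).
\end{equation}

\emph{Step 3.} Put $3\eta=\ell-k\sigma$ and $v=\lfloor\eps L\rfloor$, where $\eps<\eta/\ell$ is a small constant. Suppose \eqref{both} holds. Then some $s\in\{L,L-v,L-2v,\dots\}$ with $s\ge\eta L/\ell$ satisfies $J_s-J_{s-v}\le(\ell-\eta)v$, since otherwise $J_L\ge(\ell-2\eta)L$. Because $F_0\le0$ and $\theta'>m-\beta$, we also have
\[
F_s-F_0\ge ms-\beta(s-v)+3\eta v
\]
if $\eps$ is small enough. By Lemma \ref{highlow} with $a=0$, $u=s-v$, and $w=\eta v$, the probability of \eqref{both} is $\lesssim N^22^{-\eta v}$. Since $v\gtrsim N$, this is a contradiction for large $N$. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{single}:}
We will divide the scales into long intervals, where the projection is almost full and Lemma \ref{highlow} applies, and short ones, where Lemma \ref{dichotomy} applies.

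Suppose that \eqref{conclusion} fails along a sequence $\delta\to0$. Define $N$ by $2^{-N-1}<\delta\le2^{-N}$, and call the measures $\lambda_N$ and $\mu_N$. We have $\E[2^{J_N}P_x\mu_N(B(P_xp,\delta))]\lesssim1$. So we will reach a contradiction if we show that, along a subsequence,
\begin{equation}\label{goal2}
\limsup\PP\big(J_N\le(\sigma+\eps)N\big)\lesssim\eps
\end{equation}
whenever $\eps=1/q$ with $q$ a large integer. Implied constants will not depend on $\eps$, on $N$, or on the number $v$ chosen below.

Use binary expansions to regard $\mu_N$ as a measure on $\Omega$. Let $\cQ_N$ be the average over $0\le a<N$ of the laws of $\mu_N^{\omega^a}$. Pass to a subsequence along which $\lambda_N\to\lambda$ and $\cQ_N\to\cQ$ weakly. Then $\lambda$ satisfies \eqref{hyp} for all $r$. Also $\cQ$ is stationary, because $\nu\mapsto\sum_{i\in\{0,1\}^n}\nu([i])\varphi(\nu^i)$ is continuous whenever $\varphi$ is.

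Let $v$ be an integer, large in terms of $\eps$, $\lambda$, and $\cQ$, and put $L=qv$. By Lemma \ref{dichotomy}, $\cB_L$ has measure less than $\eps^2$. The $\nu$-measure of the section of $\cB_L$ at $(x,\nu)$ is upper semicontinuous, so the same bound holds for $\lambda_N$ and $\cQ_N$ when $N$ is large. Hence there is a residue class $\cA\subset[0,N)$ modulo $v$ with
\begin{equation}\label{class}
\sum_{a\in\cA}\PP\big((x,S^a(\mu_N,\omega))\in\cB_L\big)\le\eps^2N/v .
\end{equation}

Consider intervals $[a,s]$ with endpoints in $\cA$. Call one \emph{deficient} if $J_s-J_a\le(\ell-2\eps)(s-a)$. Call it \emph{short} if $s-a=L$ and \emph{long} if $s-a>L$.

A short interval is \emph{bad} if it is deficient and $F_s-F_a\ge(j+2\eps)L$. By \eqref{local}, outside an event of probability $O(2^{-\eps L})$ this implies $(x,S^a(\mu_N,\omega))\in\cB_L$. So by \eqref{class} the expected total length of the bad short intervals is $\lesssim\eps N$.

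For a long interval put $u=s-v\lfloor(s-a)/(L+v)\rfloor$. Then $u\in\cA$, $u\ge a+L$, and $\eps(s-a)/4\le s-u\le\eps(s-a)$. The interval is \emph{bad} if $[u,s]$ is deficient and
\begin{equation}\label{badlong}
(\ell-2\eps)(u-a)\le(\sigma+\eps)N,\qquad F_s-F_a\ge(j+\gamma+C_1\eps)(s-a).
\end{equation}
The first inequality in \eqref{badlong} ensures that $\lambda_N$ satisfies \eqref{hyp} at $r=2^{a-u}$ with exponent $\beta-O(\eps)$. Apply Lemma \ref{highlow} with that exponent and with $w=2\eps(s-u)$. For a suitable constant $C_1$, it shows that the interval is bad with probability $\lesssim(s-a)2^{-\eps^2(s-a)/2}$. Since $L$ is large, the bad long intervals also have expected total length $\lesssim\eps N$.

Let $a_0=\min\cA$ and
\[
\mathcal E=I_{a_0}+\sum_{[a,s]\text{ bad}}(I_s-I_a).
\]
From $\E2^{I_s-I_a}\le2^{n(s-a)}$ we get $\E\big(I_s-I_a-(n+1)(s-a)\big)_+\lesssim2^{a-s}$. It follows that $\E\,\mathcal E\lesssim\eps N$ for large $N$.

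Now fix $(x,p)$ with $J_N\le(\sigma+\eps)N$. Let $a_{i+1}$ be the least $s\in\cA$ such that $s\ge a_i+L$ and $[a_i,s]$ is deficient. Let $a^*$ be the last point so obtained. We claim that if $[a,s]=[a_i,a_{i+1}]$ is not bad, then
\begin{equation}\label{block}
F_s-F_a\le\big(j+O(\eps)\big)(s-a)+\frac\gamma\ell\,(J_s-J_a).
\end{equation}
This is clear if the interval is short. If it is long, then $[a,u]$ is not deficient, by the choice of $s$. So $[u,s]$ is deficient, and $(\ell-2\eps)(u-a)\le J_s-J_a\le(\sigma+\eps)N$. The second inequality in \eqref{badlong} must therefore fail, and \eqref{block} follows.

Summing over $i$ gives
\[
\alpha a^*-O(1)\le I_{a^*}\le\big(j+O(\eps)\big)a^*+\Big(1+\frac\gamma\ell\Big)J_{a^*}+\mathcal E .
\]
Since the process stopped at $a^*$, we also have $J_N-J_{a^*}\ge(\ell-2\eps)(N-a^*-2L)$. Put $\sigma_0=\min\{\ell,\ \ell(\alpha-j)/(\ell+\gamma)\}$, which exceeds $\sigma$ by \eqref{threshold}. For large $N$ we obtain $J_N\ge(\sigma_0-O(\eps))N-\mathcal E$. When $\eps$ is small this forces $\mathcal E\ge(\sigma_0-\sigma)N/2$. Markov's inequality now gives \eqref{goal2}, and with it \eqref{conclusion}.

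For the statement on packing dimension, take a Frostman measure $\mu$ on $E$ as before. Choose $\delta_i\to0$ along which the left side of \eqref{conclusion} is summable. Then, for almost all $x$, the upper local dimension of $P_x\mu$ is at least $\sigma$ almost everywhere.

It remains to prove sharpness. Put $\kappa=1-\gamma$. Suppose that $\mu_0$ is a measure on $\R^\ell\times\R$ and that $\theta$ is a bounded random vector in $\R^\ell$ with
\begin{equation}\label{slab}
\PP(|\langle\xi,\theta\rangle-a|\le r)\lesssim r^\kappa\qquad(|\xi|=1,\ a\in\R).
\end{equation}
Let the first column of $x$ be $\theta$, let the next $m-j-1$ be independent and uniform in $[0,1]^\ell$, and let the last $j$ vanish. Let $\mu$ be the product of $\mu_0$, the point mass at $0\in\R^{m-j-1}$, and Lebesgue measure on $[0,1)^j$. Then \eqref{hyp} holds for those $r$ for which \eqref{slab} does. The Frostman exponent of $\mu$ exceeds that of $\mu_0$ by $j$, and $P_x\mu$ is the image of $\mu_0$ under $(y,t)\mapsto y+t\theta$.

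If $\gamma>0$, take $0<v<\gamma\sigma/\ell$, $Q=\lceil\delta^{-\kappa\sigma/\ell}\rceil$, and $M=\lceil\delta^{-v}\rceil$. Put $\sigma'=\kappa\sigma+\ell v<\sigma$. Let $\theta$ and $\mu_0$ be uniform on the points of the half-open unit cubes which lie in
\[
Q^{-1}\Z^\ell\qquad\text{and}\qquad(MQ)^{-1}\Z^\ell\times M^{-1}\Z .
\]
Then \eqref{slab} holds for $r\ge\delta^{\sigma/\ell}$, and $\mu_0(B(p,r))\lesssim r^{\sigma'+v}$ for $r\ge\delta$. Each projection has $O(\delta^{-\sigma'})$ atoms, so the left side of \eqref{conclusion} tends to $1$. Finally, $\sigma'+v\to\sigma+\gamma\sigma/\ell$ as $v\to\gamma\sigma/\ell$. If $\gamma=0$, let $\theta$ be uniform in $[0,1]^\ell$, and let $\mu_0$ be uniform on a grid of about $\delta^{-\sigma'}$ points in $[0,1)^\ell\times\{0\}$, with $\sigma'$ just below $\sigma$. \qed

\bigskip

\noindent{\it Proof of Theorem \ref{examples}:}
Decrease $\sigma$ slightly, keeping the hypothesis on $\alpha$. By the construction just given, it suffices to find $\theta$ satisfying \eqref{slab} for all $r$, together with a compactly supported $\mu_0$ of Frostman exponent at least $\alpha-j$, such that $y+t\theta$ ranges over a set of dimension at most $\sigma$.

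If $\alpha\le\sigma+j$, we can take $\mu_0$ on $\R^\ell\times\{0\}$. Otherwise choose $u$ just larger than $\kappa/(d-\ell+1)$, so that $v=\sigma/d-u$ exceeds $\alpha-\sigma-j$, and so that $u<1/d$ if $d>\ell$. Put $\kappa'=u(d-\ell+1)$. Then $\kappa<\kappa'<1$ and $0<v<1$.

For a rational subspace $\Lambda\subset\R^d$, let $H(\Lambda)\ge1$ be the covolume of $\Lambda\cap\Z^d$. Given an $\ell\times d$ matrix $\phi$, let $s(\Lambda)$ be the least norm of the functionals $\langle\xi,\phi\,\cdot\rangle$ on $\Lambda$, $|\xi|=1$. We fix $\phi$ such that
\begin{align}
|\phi z|&\gtrsim|z|^{1-d/\sigma}&&\text{for }0\ne z\in\Z^d,\label{dio1}\\
s(\Lambda)^{u(k-\ell+1)}H(\Lambda)&\gtrsim1&&\text{whenever }k=\dim\Lambda\ge\ell.\label{dio2}
\end{align}
A standard Gaussian matrix has both properties almost surely, by the Borel--Cantelli lemma. Indeed, $|\phi z|\le|z|^{1-d/\sigma}$ has probability $\lesssim|z|^{-d\ell/\sigma}$, which is summable. If $d=\ell$, then \eqref{dio2} concerns only $\Lambda=\R^d$. If $d>\ell$, note that $s(\Lambda)\le r$ puts some row of $\phi|_\Lambda$ within $\sqrt\ell\,r$ of the span of the others. This has probability $\lesssim r^{k-\ell+1}$. So the left side of \eqref{dio2} is less than $1$ with probability $\lesssim H(\Lambda)^{-1/u}$. This is summable, since $1/u>d$ and, by a theorem of Schmidt \cite{S}, there are $O(H^d)$ rational subspaces with $H(\Lambda)\le H$.

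Given $\delta$, put $Q=\lceil\delta^{-u}\rceil$ and $M=\lceil\delta^{-v}\rceil$. Let
\[
\theta_\delta=\frac{\phi z}{Q},\qquad p_\delta=\Big(\frac{\phi w}{MQ},\frac bM\Big),
\]
where $z$, $w$, $b$ are independent and uniform on the integer points of $[0,Q)^d$, $[0,MQ)^d$, $[0,M)$. We claim that for $\delta\le r\le1$,
\begin{equation}\label{onescale}
\PP(|\langle\xi,\theta_\delta\rangle-a|\le r)\lesssim r^{\kappa'},\qquad\PP(|p_\delta-p|\le r)\lesssim r^{\sigma+v}.
\end{equation}

The first probability is at most $Q^{-d}$ times the number of integer points in the symmetric convex body $\{z\in[-Q,Q]^d:|\langle\xi,\phi z\rangle|\le2rQ\}$. Let $\Lambda$ be the span of these points and $k$ its dimension. Because they span $\Lambda$, their number is at most a constant times the $k$-volume of the section of the body by $\Lambda$, divided by $H(\Lambda)$ (see Chapter 3 of \cite{TV}). If $k<\ell$, this is $\lesssim Q^{\ell-1}$. If $k\ge\ell$, then by \eqref{dio2} it is
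\[
\lesssim Q^k\min\{1,r/s(\Lambda)\}/H(\Lambda)\lesssim Q^kr^{u(k-\ell+1)}.
\]
Since $1/Q\le r^u$, the first estimate follows.

For the second we may assume that $r$ is small. Put $R=c_0r^{-\sigma/d}\le MQ$, with $c_0$ a small constant, and put $B=\lceil MQ/R\rceil$. If $w\ne w'$ are congruent modulo $B$, then \eqref{dio1} gives $|\phi(w-w')|/(MQ)\gtrsim R^{-d/\sigma}$. For small $c_0$ the corresponding points are thus more than $2r$ apart. So $\phi w/(MQ)$ lies in a given ball of radius $r$ with probability at most $(B/MQ)^d\lesssim r^\sigma$. The last coordinate contributes a factor $O(r+1/M)=O(r^v)$. This proves \eqref{onescale}.

Now let $\delta_1,\delta_2,\dots$ be reciprocals of rapidly increasing integers, and put $\Delta_i=\delta_1\cdots\delta_{i-1}$. With independent summands, let $\theta=\sum\Delta_i\theta_{\delta_i}$, and let $\mu_0$ be the law of $\sum\Delta_ip_{\delta_i}$. For $\Delta_{i+1}\le r\le\Delta_i$, apply \eqref{onescale} to each of the first $i$ summands, conditionally on the preceding ones. This gives the bounds $C^ir^{\kappa'}$ for $\theta$ and $C^ir^{\sigma+v}$ for $\mu_0$. Since $C^i=r^{-o(1)}$, we obtain \eqref{slab} and $\mu_0(B(p,r))\lesssim r^{\alpha-j}$.

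Finally, let $M,Q$ correspond to $\delta_i$. There is an integer $A$, depending only on $\delta_1,\dots,\delta_{i-1}$, such that the $i$th partial sums of $\theta$, $y$, and $t$ have the forms
\[
\frac{\phi z}{AQ},\qquad\frac{\phi w}{AMQ},\qquad\frac b{AM}.
\]
Here $z,w,b$ are integral and bounded by constant multiples of their denominators. So $y+t\theta$ is within $O(\Delta_{i+1})$ of one of the points $\phi(Aw+bz)/(A^2MQ)$. There are $\lesssim(A^2MQ)^d\lesssim A^{2d}\delta_i^{-\sigma}$ of these. If the $\delta_i$ decrease fast enough, this number is $\Delta_{i+1}^{-\sigma-o(1)}$, which completes the proof. \qed

\section{Comments}

\noindent(i) The first row of $x$ has a $\beta$-dimensional distribution. So the sharp exceptional set estimate for projections onto lines (\cite{RW}, \cite{C}) gives $\alpha_*(\sigma)\le\sigma+j+\max\{0,\sigma-\kappa\}$ for $\sigma\le1$, where $\kappa=1-\gamma$. Equality holds when $\ell=1$. The case $d=\ell$ of Theorem \ref{examples} is the lattice example of Kaufman and Mattila \cite{KM}, and it suggests the extension
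\[
\alpha_*(\sigma)=\sigma+j+\max\{0,\ \sigma/\ell-\kappa\}.
\]
This formula is false for every $\ell\ge2$ and every noninteger $\beta$. Indeed, taking $d$ large in Theorem \ref{examples} shows that $\alpha_*(\sigma)>\sigma+j$ as soon as $\sigma>\kappa$. Thus, for such $\beta$, we have $\alpha_*(\sigma)=\sigma+j$ exactly when $\sigma\le\kappa$.

\medskip

\noindent(ii) Letting $\sigma\to\ell$ with $d=\ell$ shows that Oberlin's threshold $n-\beta$ for positive measure cannot be lowered. The same case shows that the upper bound in \eqref{summary} is asymptotically exact as $\gamma\to1$ when $\ell/\sigma$ is an integer.

\medskip

\noindent(iii) When $\beta>m-1$, condition \eqref{hyp} implies the hypothesis of He's higher rank version \cite{H} of Bourgain's projection theorem. That theorem bounds $\alpha_*(\sigma)-\sigma$ by $m\sigma/\ell$ less an unspecified positive amount, whereas \eqref{summary} gives at most $2\gamma\sigma/\ell$. Bounds for the Hausdorff dimension of exceptional sets, such as those in \cite{G} and \cite{C}, use only the dimension of $\lambda$. The recent papers \cite{OS} and \cite{CSWZ} obtain the full conclusion of Marstrand's theorem from a local nonconcentration condition. Theorem \ref{examples} shows that \eqref{hyp} does not allow this.

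\medskip

\noindent(iv) Two questions remain. The first is whether \eqref{threshold} suffices for Hausdorff dimension for all $\sigma$. For $\sigma>\ell/2$ our improvement is only the one in Theorem \ref{single}. A bound $O((\log\log1/\delta)^{-2})$ in \eqref{conclusion} would settle this, but our compactness argument gives no rate. The second is the exact value of $\alpha_*(\sigma)$ for $\ell\ge2$. By the sharpness in Theorem \ref{single}, a single-scale estimate below \eqref{threshold} must use \eqref{hyp} at scales finer than $\delta^{\sigma/\ell}$.

\medskip

\noindent(v) Several ideas used above come from earlier work. Lemma \ref{sums} is a $k$-fold discretized form of comment (iv) in \cite{O}. Step 1 in the proof of Theorem \ref{hausdorff} is Wolff's two-ends reduction \cite{W}. Inequality \eqref{local} and the use of CP-distributions follow Hochman and Shmerkin \cite{HS}. The quantity $h(K)$ is the projection entropy of Feng and Hu \cite{FH}, and the relation $H_s(Y_K)/s\to h(K)$ is a form of Furstenberg's dimension conservation \cite{Fu}. Comparing two nearby exceptional projections, as in Lemma \ref{rigid}, is the idea of \cite{Wu}. Treating regular ranges of scales by one method and the others by Fourier analysis is the plan of \cite{RW}. Generic images of high-dimensional grids were used to produce points in general position in \cite{EFPR}.

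\begin{thebibliography}{99}

\bibitem{C} P. Cholak, M. Cs\"ornyei, N. Lutz, P. Lutz, E. Mayordomo, and D. M. Stull, \emph{Bounding the dimension of exceptional sets for orthogonal projections}, arXiv:2411.04959.

\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang, and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.

\bibitem{EFPR} P. Erd\H os, Z. F\"uredi, J. Pach, and I. Z. Ruzsa, \emph{The grid revisited}, Discrete Math. \textbf{111} (1993), 189--196.

\bibitem{F} K. J. Falconer, \emph{Hausdorff dimension and the exceptional set of projections}, Mathematika \textbf{29} (1982), 109--115.

\bibitem{FH} D.-J. Feng and H. Hu, \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

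\bibitem{G} S. Gan, \emph{Exceptional set estimate through Brascamp--Lieb inequality}, arXiv:2308.07675.

\bibitem{H} W. He, \emph{Orthogonal projections of discretized sets}, J. Fractal Geom. \textbf{7} (2020), 271--317.

\bibitem{HS} M. Hochman and P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. \textbf{175} (2012), 1001--1059.

\bibitem{KM} R. Kaufman and P. Mattila, \emph{Hausdorff dimension and exceptional sets of linear transformations}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 387--392.

\bibitem{O} D. M. Oberlin, \emph{Exceptional sets of projections, unions of $k$-planes, and associated transforms}, Israel J. Math. \textbf{202} (2014), 331--342.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.

\bibitem{PS} Y. Peres and W. Schlag, \emph{Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions}, Duke Math. J. \textbf{102} (2000), 193--251.

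\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{S} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. \textbf{35} (1968), 327--339.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{W} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoamericana \textbf{11} (1995), 651--674.

\bibitem{Wu} M. Wu, \emph{Projection theorems with countably many exceptions and applications to the exact overlaps conjecture}, arXiv:2503.21923.

\end{thebibliography}

\end{document}
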